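\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}

\title{Recurrence without countability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for a measure preserving action of a group of any cardinality, the return times of a set of positive measure contain a set $BB^{-1}$ with $B$ of positive upper Banach density.
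If the group is Abelian, then $B$ can be chosen symmetric.
Consequently intersective sets and sets of measurable recurrence coincide in every amenable group, and in every Abelian group the difference set of a set of positive density contains a sumset $B+B$ with $B$ of positive density.
For the real line this answers a question of Bergelson and Rodr\'iguez-Mart\'in.
The proofs for countable groups rest on Bergelson's intersectivity lemma, which we show to be false for the discrete reals.
We replace it by a transfinite construction, based on splitting the Koopman representation according to the dimension of its cyclic subspaces.
\end{abstract}
\maketitle

In what follows $G$ is a discrete group of arbitrary cardinality, acting by measure preserving transformations on a probability space $(X,\mu)$.
We do not assume that $L^2(\mu)$ is separable.
Hilbert spaces are real, subspaces are closed, $P_L$ is the orthogonal projection onto a subspace $L$, and the dimension of $L$ is the cardinality of an orthonormal basis.
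Representations are by orthogonal operators, and $\pi$ denotes the \emph{Koopman representation} on $L^2(\mu)$, so that $\pi(g)1_Y=1_{gY}$.
The action is \emph{ergodic} if $\pi$ fixes only the constants.
The \emph{return set} of a measurable set $Y\subset X$ is
\begin{equation*}
R(Y)=\{g\in G:\mu(Y\cap gY)>0\},
\end{equation*}
and the \emph{upper Banach density} of a set $B\subset G$ is
\begin{equation*}
d^*(B)=\inf_{\Phi}\max_{t\in G}\frac{|B\cap\Phi t|}{|\Phi|},
\end{equation*}
where $\Phi$ runs through the non-empty finite subsets of $G$.

If $G$ is amenable, then $d^*(B)$ is the largest value of $m(B)$ for a left invariant mean $m$ defined on all subsets of $G$.
Indeed, $m(B)$ is the mean of $t\mapsto|B\cap\Phi t|/|\Phi|$ for every $\Phi$, so $m(B)\leq d^*(B)$.
Equality holds for any cluster point of the uniform measures on $\Phi_it_i$, where $\{\Phi_i\}$ is a left F{\o}lner net and $t_i$ realizes the maximum for $\Phi_i$.
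A left invariant mean is an invariant measure on $\beta G$, and taking for $Y$ the closure of a set $A\subset G$ we obtain Furstenberg's correspondence principle (cf. \cite{Fu}) in the form
\begin{equation}\label{eq:corr}
\mu(Y)=d^*(A)\quad\textup{and}\quad R(Y)\subset AA^{-1}.
\end{equation}
Our subject is the passage in the opposite direction, from return sets back to large subsets of the group.

\begin{defi}
A set $S\subset G$ is a set of \emph{measurable recurrence} if it meets $R(Y)$ for every action of $G$ and every set $Y$ of positive measure.
It is \emph{intersective} if it meets $BB^{-1}$ for every $B\subset G$ with $d^*(B)>0$.
\end{defi}

For countable amenable groups the two notions are known to agree (see \cite{Be}, \cite{BM}, \cite{BR}).
A related theorem of Bergelson \cite{Be} states that for every $A\subset\Z$ with $d^*(A)>0$ there is a set $B$ of positive upper density with $B+B\subset A-A$.
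It was refined by Bergelson and Ruzsa \cite{BRu}, and Bergelson and Rodr\'iguez-Mart\'in \cite{BR} extended it to all countable Abelian groups, with $B$ of upper density at least $d^*(A)^2$.
In Question 8.5 of \cite{BR} they ask for the analogue of Bergelson's theorem on the real line, where a set is called large if it has positive measure for some translation invariant mean defined on all subsets of $\R$.

The tool in the countable case is the intersectivity lemma.
We quote it only for comparison.

\begin{fact}[cf. \cite{Be}, \cite{BR}]\label{f:int}
Let $\{\Phi_n\}$ be a F{\o}lner sequence in a countable amenable group $G$, and let $\{Z_g\}_{g\in G}$ be measurable sets with $\limsup_n|\Phi_n|^{-1}\sum_{g\in\Phi_n}\mu(Z_g)\geq a$.
Then there is a set $B\subset G$ with $d^*(B)\geq a$ such that any finitely many of the sets $Z_g$, $g\in B$, have an intersection of positive measure.
\end{fact}

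One takes $B=\{g:x\in Z_g\}$ for a point $x$ provided by Fatou's lemma, and applies the result to $Z_g=g^{-1}Y$ or to $Z_g=gY\cap g^{-1}Y$.
For uncountable groups the lemma is false, even for translates of a closed set under a group rotation:

\begin{example}\label{ex:rot}
Let $X=(\R/\Z)^{\N}$ with Haar measure, and let $Y$ be the closed set of all $y\in X$ such that, for each $n\geq1$, the distance from $y_n$ to $0$ is at least $2^{-n-2}$.
Then $\mu(Y)\geq1/2$.
As $X$ has the cardinality of the continuum, we can index by $X$ both a basis $\{e_x\}$ of $\R$ over $\Q$ and a family $\{I_x\}$ of infinite subsets of $\N$ with pairwise finite intersections.
Split each $I_x$ into infinite sets $I_{x,q}$, $q\in\Q\setminus\{0\}$.
For $n\in I_{x,q}$ choose $r_{x,n}\in\R$ with $qr_{x,n}=x_n$ modulo $1$, and put $r_{x,n}=0$ for $n\notin I_x$.
The formula
\begin{equation*}
\theta\Big(\sum_xq_xe_x\Big)_n=\sum_xq_xr_{x,n}\pmod 1
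\end{equation*}
defines a homomorphism $\theta:\R\longrightarrow X$, and we let $g\in\R$ act by adding $\theta(g)$.

If $e_x$ occurs in $g$ with a coefficient $q\neq0$, then $\theta(g)_n=x_n$ for all but finitely many $n\in I_{x,q}$, and so $x\notin Y+\theta(g)$.
Now suppose that any finitely many of the sets $Y+\theta(g)$, $g\in B$, intersect.
By compactness all of them contain a common point $x$.
Thus $B$ lies in the rational span of $\{e_y:y\neq x\}$.
This subgroup has infinite index, whence $d^*(B)=0$.
\end{example}

Nevertheless the consequences of the lemma for \emph{pairs} of translates hold in all groups.

\begin{theorem}\label{th:main}
Let $Y\subset X$ be a set of positive measure.
\begin{enumerate}
\item[(i)] For every $c<\mu(Y)$ there is a set $B\subset G$ with $d^*(B)\geq c$ and $BB^{-1}\subset R(Y)$.
\item[(ii)] If $G$ is Abelian, then for every $c<\mu(Y)^2$ there is a set $B=B^{-1}\subset G$ with $d^*(B)\geq c$ and $BB\subset R(Y)$.
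\end{enumerate}
\end{theorem}

For a single finite set $\Phi$, averaging produces a dense subset of a translate of $\Phi$ which has the required property.
The task is to move all these finite pieces, of which there may be uncountably many, into positions where they are compatible with each other.
We shall do this in stages indexed by cardinals, in such a way that at the stage $\lambda$ each choice has to respect fewer than $\lambda$ earlier choices of that stage.
The stages come from the following splitting, which is modelled on Maharam's decomposition of a measure algebra into homogeneous parts \cite{Ma}.

\begin{defi}
A \emph{level} is either $0$ or an infinite cardinal.
Let $\sigma$ be a representation of $G$ on $H$.
We denote by $H_0$ the closed span of the finite dimensional invariant subspaces.
For an infinite cardinal $\lambda$ we denote by $H_\lambda$ the set of vectors whose orbit spans a subspace of dimension at most $\lambda$.
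These sets form an increasing chain of invariant subspaces.
The \emph{$\lambda$-component} $\xi_\lambda$ of a vector $\xi$ is its projection onto the orthogonal complement in $H_\lambda$ of all $H_\kappa$ with $\kappa<\lambda$.
\end{defi}

The levels are well ordered and the subspaces $H_\lambda$ exhaust $H$.
Hence $\xi=\sum_\lambda\xi_\lambda$, with countably many non-zero terms lying in mutually orthogonal invariant subspaces.
For infinite $\lambda$ the vector $\xi_\lambda$ is orthogonal to every invariant subspace of dimension less than $\lambda$.

A vector belongs to $H_0$ if and only if its orbit is totally bounded, and to $H_\lambda$ with $\lambda$ infinite if and only if its orbit has a dense subset of cardinality at most $\lambda$.
For a Koopman representation each $H_\lambda$ therefore contains the constants and is closed under $u\mapsto|u|$, so the projection $P_\lambda$ onto $H_\lambda$ is a conditional expectation.
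In particular, for all measurable sets $Z$ and $Z'$,
\begin{equation}\label{eq:pos}
\langle P_\lambda1_Z,P_\lambda1_{Z'}\rangle\geq\|P_\lambda1_{Z\cap Z'}\|^2\geq\mu(Z\cap Z')^2.
\end{equation}

The next lemma is the familiar description of weak mixing when $\lambda=\aleph_0$ (cf. \cite{Dy}).
In general it is a Hilbert space counterpart of Neumann's separation lemma for permutation groups \cite{Ne}.

\begin{lemma}\label{lem:esc}
Let $\sigma$ be a representation of $G$, let $\lambda$ be an infinite cardinal, and suppose that $\xi$ is orthogonal to every invariant subspace of dimension less than $\lambda$.
Then $\inf_{t\in G}\|P_M\sigma(t)\xi\|=0$ for every subspace $M$ of dimension less than $\lambda$.
\end{lemma}

\begin{proof}
Let first $\lambda=\aleph_0$, and suppose that the infimum is $\varepsilon>0$.
In the Hilbert--Schmidt operators, the closed convex hull of $\{\sigma(t)^{-1}P_M\sigma(t):t\in G\}$ has a unique element $T$ of least norm.
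It is self-adjoint, commutes with $\sigma$, and satisfies $\langle T\xi,\xi\rangle\geq\varepsilon^2$.
So the eigenspace of some non-zero eigenvalue of $T$ is not orthogonal to $\xi$.
This eigenspace is invariant and finite dimensional, a contradiction.

Now let $\lambda$ be uncountable, put $\kappa=\max(\dim M,\aleph_0)<\lambda$, and call a subspace \emph{small} if its dimension is at most $\kappa$.
Replacing $M$ by the closure of its projection to the cyclic subspace of $\xi$, we may assume that $\xi$ is cyclic.
Then there is no non-zero small invariant subspace.
We put
\begin{equation*}
\alpha(x)=\sup_{L\textup{ small}}\ \inf_{t\in G}\|P_L\sigma(t)x\|,
\end{equation*}
and we have to show that $\alpha(\xi)=0$.
The function $\alpha$ is invariant and $1$-Lipschitz, and $\alpha(x)\leq\|x\|$.
The supremum is attained, because countably many small subspaces span a small subspace.
Thus $\alpha(x)=\|x\|$ forces the orbit of $x$ into a small subspace, and hence $x=0$.

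We claim that for every $x$ and every $\eta>0$ there is a vector $x'$ with
\begin{equation}\label{eq:step}
\alpha(x')\geq\alpha(x)-2\eta,\qquad\|x'\|\leq\alpha(x)+\eta,\qquad\|x-x'\|^2\leq\|x\|^2-\alpha(x)^2.
\end{equation}
Put $a=\alpha(x)$ and fix a small $L$ with $\|P_L\sigma(t)x\|\geq a$ for all $t$.
For each small $L'\supset L$ choose $t(L')\in G$ with $\|P_{L'}\sigma(t(L'))x\|^2<a^2+\eta^2$.
The vector $y(L')=P_L\sigma(t(L'))x$ then satisfies
\begin{equation*}
a\leq\|y(L')\|\leq a+\eta\quad\textup{and}\quad\|P_{L'}\sigma(t(L'))x-y(L')\|<\eta.
\end{equation*}
Cover $L$ by at most $\kappa$ sets of diameter less than $\eta$.
Any $\kappa$ small subspaces span a small subspace, so one of these sets contains $y(L')$ for a family of subspaces $L'$ which is cofinal under inclusion.
Fix a member $L_0$ of this family and put $y=y(L_0)$.
Given $s\in G$, take a member $L'$ containing $\sigma(s)^{-1}L$.
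Then $P_L\sigma(s)=P_L\sigma(s)P_{L'}$, and therefore
\begin{equation*}
a\leq\|P_L\sigma(s)\sigma(t(L'))x\|=\|P_L\sigma(s)P_{L'}\sigma(t(L'))x\|\leq\|P_L\sigma(s)y\|+2\eta.
\end{equation*}
Thus $\alpha(y)\geq a-2\eta$.
Since $\|\sigma(t(L_0))x-y\|^2=\|x\|^2-\|y\|^2$, the vector $x'=\sigma(t(L_0))^{-1}y$ satisfies \eqref{eq:step}.

Suppose that $\alpha(\xi)>0$.
Starting from $x_0=\xi$ and applying \eqref{eq:step} with rapidly decreasing $\eta$, we obtain vectors $x_j$ such that for all $j\geq1$
\begin{equation*}
\alpha(x_j)\geq\alpha(\xi)/2,\qquad\|x_j\|^2-\alpha(x_j)^2\leq4^{-j},\qquad\|x_{j+1}-x_j\|\leq2^{-j}.
\end{equation*}
Their limit $x$ has $\|x\|=\alpha(x)>0$, which we have seen to be impossible.
\end{proof}

At the level $0$ no such escape is possible, and we need a uniform lower bound instead.
It comes from a density point argument on the Kronecker factor, as in the theorems of Steinhaus and F{\o}lner \cite{Fo} on difference sets.

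\begin{lemma}\label{lem:kr}
Suppose that the action is ergodic, let $Y\subset X$ be measurable, and put $h=P_01_Y$.
For every $\eta>0$ there are a set $Y'\subset Y$ with $\mu(Y\setminus Y')\leq\eta$, a number $\delta>0$, and a finite measurable partition of $X$ with the following property.
If $gY'$ and $g'Y'$ both meet the same cell of the partition in positive measure, then $\langle\pi(g)h,\pi(g')h\rangle\geq\delta$.
\end{lemma}

\begin{proof}
The strong closure $K$ of $\{\pi(g)|_{H_0}:g\in G\}$ is a compact group of positive operators on $H_0$ which fix the constants.
We write $|\cdot|$ and $dk$ for its Haar probability measure.
By ergodicity $\int_Kku\,dk$ is the constant $\int u\,d\mu$ for every $u\in H_0$.
For a conjugation invariant open neighborhood $V$ of the identity, the operator $A_Vu=|V|^{-1}\int_Vku\,dk$ commutes with $K$.
Such neighborhoods form a base at the identity, and $A_Vu\to u$ as $V$ shrinks.

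Let $E=\{h>\eta/2\}$, so that $1_E\in H_0$ and $\mu(Y\setminus E)=\int_{X\setminus E}h\,d\mu\leq\eta/2$.
Choose $V$ such that $u=A_V1_E$ satisfies $\|u-1_E\|_1\leq\eta/8$, and put $Y'=Y\cap\{u>3/4\}$.
Then $\mu(E\cap\{u\leq3/4\})\leq\eta/2$, whence $\mu(Y\setminus Y')\leq\eta$.
Since $\|ku-u\|_\infty\leq|kV\triangle V|/|V|$, the orbit $Ku$ is compact in $L^\infty(\mu)$.
So there is a finite partition on each cell of which every function $\pi(g)u$ has essential oscillation less than $1/12$.

If $gY'$ meets a cell $N$ in positive measure, then $A_V1_{gE}=\pi(g)u>2/3$ almost everywhere on $N$.
If the same is true for $g'$, then almost everywhere on $N$ we have
\begin{equation*}
\mu(gE\cap g'E)=\int_Kk1_{gE\cap g'E}\,dk\geq|V|\big(A_V1_{gE}+A_V1_{g'E}-1\big)\geq|V|/3.
\end{equation*}
As $h\geq(\eta/2)1_E$, we can take $\delta=\eta^2|V|/12$.
\end{proof}

We come to the main construction, which treats both parts of the theorem at once.
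In the \emph{plain case} $G$ is arbitrary, and for a finite tuple $F=(g_i)$ in $G$ and $t\in G$ we let $C(F,t)$ be the set of the elements $tg_i$.
In the \emph{symmetric case} $G$ is Abelian, and $C(F,t)$ consists of the elements $tg_i$ and their inverses.
We abbreviate $C(F)=C(F,e)$.

\begin{proposition}\label{prop:glue}
Let $Y\subset X$ be measurable, put $h=P_01_Y$, and let $\delta>0$.
Suppose that $\mathcal F$ is a family of finite tuples in $G$ such that, for all $F,F'\in\mathcal F$,
\begin{enumerate}
\item[(i)] $\mu(aY\cap bY)>0$ for $a,b\in C(F)$, and
\item[(ii)] $\langle\pi(a)h,\pi(b)h\rangle\geq\delta$ for $a\in C(F)$ and $b\in C(F')$.
\end{enumerate}
Then there are elements $t_F\in G$ such that $\mu(aY\cap bY)>0$ for all $a$ and $b$ in the union of the sets $C(F,t_F)$, $F\in\mathcal F$.
\end{proposition}

\begin{proof}
Let $v_\lambda$ be the components of $1_Y$ with respect to $\pi$, so that $v_0=h$, and write
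\begin{equation*}
[a,b]=\mu(aY\cap bY),\qquad[a,b]_\lambda=\langle\pi(a)v_\lambda,\pi(b)v_\lambda\rangle.
\end{equation*}
In the plain case we put $\sigma=\pi$ and $\xi_\lambda=v_\lambda$.
In the symmetric case $t\mapsto\pi(t^2)$ is a second Koopman representation, and we let $w_\lambda$ be the components of $1_Y$ with respect to it.
We then put $\sigma(t)=\pi(t)\oplus\pi(t^2)$, for which the components of $(1_Y,1_Y)$ are $\xi_\lambda=(v_\lambda,w_\lambda)$.
In both cases
\begin{equation*}
d_\lambda(a,b)=\|\sigma(a)\xi_\lambda-\sigma(b)\xi_\lambda\|
\end{equation*}
is a left invariant pseudometric on $G$, the forms $[\cdot,\cdot]_\lambda$ are symmetric, and
\begin{equation*}
[a,b]=\sum_\lambda[a,b]_\lambda,\qquad|[a,b]_\lambda|\leq\|\xi_\lambda\|^2,\qquad|[a,b]_\lambda-[a',b]_\lambda|\leq d_\lambda(a,a').
\end{equation*}

In the symmetric case $d_\lambda$ and $[\cdot,\cdot]_\lambda$ do not change when both arguments are inverted.
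Moreover each $\pi(g)$ commutes with the second representation and so preserves its subspaces $H_\lambda$.
Therefore the functions $\psi_\lambda(g)=\langle\pi(g)w_\lambda,w_\lambda\rangle$ satisfy
\begin{equation*}
[g,e]=\sum_\lambda\psi_\lambda(g),\qquad|\psi_\lambda(g)|\leq\|\xi_\lambda\|^2,\qquad|\psi_\lambda(s^2g)-\psi_\lambda(t^2g)|\leq d_\lambda(s,t),
\end{equation*}
and \eqref{eq:pos} for the second representation gives $\psi_0(g)\geq[g,e]^2$.

Put $\varepsilon_n=\min(\delta,n^{-4})/40$ for $n\geq1$.
Choose finite sets $\Lambda_1\subset\Lambda_2\subset\cdots$ of infinite cardinals with $\aleph_0\in\Lambda_1$ and
\begin{equation}\label{eq:tail}
\sum_{\lambda\notin\Lambda_n\cup\{0\}}\|\xi_\lambda\|^2\leq\varepsilon_n,
\end{equation}
and put $\ell_n=|\Lambda_n|$, $\eta_n=\varepsilon_n/\ell_n$ and $\rho_n=\eta_n/(3\ell_n)$.
The sequences $\varepsilon_n$, $\eta_n$ and $\rho_n$ are non-increasing.
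The \emph{rank} of $F\in\mathcal F$ is the least $n$ such that $F$ has length at most $n$ and $[a,b]\geq1/n$ for all $a,b\in C(F)$.
By repeating entries we may assume that a tuple of rank $n$ has length $n$.

\emph{The classes.}
For each $n$ and each $\kappa\in\Lambda_n\cup\{0\}$ we partition the tuples of rank $n$ into at most $\max(\kappa,\aleph_0)$ sets, called $\kappa$-cells.
We require that two tuples $(g_i)$ and $(g_i')$ in one $\kappa$-cell satisfy
\begin{equation}\label{eq:cell}
d_\kappa(g_i,g_i')<\rho_n\quad\textup{and}\quad|\psi_\kappa(t^2g_ig_j)-\psi_\kappa(t^2g_i'g_j')|<\rho_n
\end{equation}
for all $i$, $j$ and all $t\in G$, the second condition being imposed only in the symmetric case.
This is possible because both conditions follow from the closeness of finitely many vectors in spaces of dimension at most $\max(\kappa,\aleph_0)$.
For the first these are the vectors $\sigma(g_i)\xi_\kappa$.
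For the second they are the projections of $\pi(g_ig_j)^{-1}w_\kappa$ to the closed span of $\{\pi(t^2)w_\kappa:t\in G\}$.

For $\lambda\in\Lambda_n$, a \emph{class} of level $\lambda$ and rank $n$ is a non-empty intersection of cells of rank $n$, with one $\kappa$-cell for each $\kappa\leq\lambda$ in $\Lambda_n\cup\{0\}$.
If $\lambda>\aleph_0$, then such a class lies in a unique class whose level is the predecessor of $\lambda$ in $\Lambda_n$, and we call this class its \emph{parent}.
Counting all ranks together, there are at most $\lambda$ classes of level $\lambda$.
We well order them so that each is preceded by fewer than $\lambda$ others, and in each class $\fc$ we fix a tuple $F_\fc$.

\emph{The translations.}
We choose an element $t_\fc\in G$ for every class $\fc$, by recursion on the level and, within a level, along the well ordering.
Let $\fc$ have level $\lambda$ and rank $n$, and let $F_\fc=(g_i)$.
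Let $t_\fp$ be the element chosen for the parent of $\fc$, or $t_\fp=e$ if $\lambda=\aleph_0$.
We require that for all $i$ and $j$
\begin{enumerate}
\item[(a)] $d_\kappa(t_\fc g_i,t_\fp g_i)<\rho_n$ for all $\kappa<\lambda$ in $\Lambda_n\cup\{0\}$;
\item[(b)] $|[t_\fc g_i,b]_\lambda|<\rho_n$ for all $b\in C(F_{\fc'},t_{\fc'})$ and all earlier classes $\fc'$ of level $\lambda$;
\item[(c)] $|\psi_\lambda(t_\fc^2g_ig_j)|<\rho_n$, in the symmetric case.
\end{enumerate}
Conditions (b) and (c) follow from inequalities
\begin{equation}\label{eq:W}
|\langle\sigma(t_\fc g_i)\xi_\lambda,w\rangle|<\rho_n\qquad(i\leq n,\ w\in W),
\end{equation}
where $W$ is a set of fewer than $\lambda$ vectors of norm at most $1$.
Indeed, for (b) we use $\pi(b)v_\lambda$, placed in the first summand, and for (c) we use $(0,\pi(g_ig_j^{-1})w_\lambda)$.

Let $u$ be the direct sum of the finitely many vectors $\sigma(g_i)\xi_\kappa$ with $i\leq n$ and $\kappa$ as in (a), and let $\sigma$ act diagonally on such sums.
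The orbit of $u$ is totally bounded if $\lambda=\aleph_0$, and otherwise it has a dense subset of cardinality less than $\lambda$.
So there is a set $D\subset G$ with $|D|<\lambda$ such that every point of this orbit is at distance less than $\rho_n$ from some $\sigma(d)u$, $d\in D$.
Let $M$ be the span of the vectors $\sigma(dt_\fp^{-1})w$ with $d\in D$ and $w\in W$, so that $\dim M<\lambda$.
Lemma \ref{lem:esc}, applied to the vector $(\sigma(g_i)\xi_\lambda)_{i\leq n}$ and the subspace $M^n$, gives an element $s\in G$ with
\begin{equation*}
|\langle\sigma(sg_i)\xi_\lambda,\sigma(dt_\fp^{-1})w\rangle|<\rho_n\qquad(i\leq n,\ d\in D,\ w\in W).
\end{equation*}
Pick $d\in D$ with $\|\sigma(s)u-\sigma(d)u\|<\rho_n$ and put $t_\fc=t_\fp d^{-1}s$.
Then (a) and \eqref{eq:W} hold, and the recursion goes through.

For a tuple $F=(g_i)$ of rank $n$ we define $t_F$ as the element chosen for its class of level $\max\Lambda_n$.
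Each passage from a parent to a class containing $F$ moves the translates of $g_i$ by less than $3\rho_n$ in the pseudometrics named in (a), by (a) and \eqref{eq:cell}.
Hence, if $\fc$ is the class of $F$ at a level $\lambda\in\Lambda_n$ and $F_\fc=(g_i^*)$, then
\begin{equation}\label{eq:drift}
d_\lambda(t_Fg_i,t_\fc g_i)\leq\eta_n-3\rho_n,\qquad d_\lambda(t_Fg_i,t_\fc g_i^*)\leq\eta_n,\qquad d_0(t_Fg_i,g_i)\leq\eta_n.
\end{equation}
We draw two conclusions.
First, suppose that $F$ and $F'$ have ranks $n\leq n'$ and lie in different classes of a level $\lambda\in\Lambda_n$.
Then (b) for the later of the two classes and \eqref{eq:drift} give
\begin{equation}\label{eq:orth}
|[a,b]_\lambda|\leq3\eta_n\qquad\textup{for }a\in C(F,t_F),\ b\in C(F',t_{F'}).
\end{equation}
Secondly, for every $F$ of rank $n$ we have
\begin{equation}\label{eq:inner}
[a,b]\geq\frac1{2n^2}\qquad\textup{for }a,b\in C(F,t_F).
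\end{equation}
If $a=t_Fg_i$ and $b=t_Fg_j$, or if $a$ and $b$ are the inverses of these elements in the symmetric case, then $[a,b]=[g_i,g_j]\geq1/n$.
There remain the pairs $a=t_Fg_i$, $b=(t_Fg_j)^{-1}$ in the symmetric case, for which $[a,b]=\sum_\lambda\psi_\lambda(t_F^2g_ig_j)$.
The term of level $0$ is at least $[g_i,g_j^{-1}]^2-\eta_n\geq n^{-2}-\eta_n$.
Each term with $\lambda\in\Lambda_n$ has absolute value at most $\eta_n$, by (c), \eqref{eq:cell} and \eqref{eq:drift}.
Together with \eqref{eq:tail} this gives $[a,b]\geq n^{-2}-3\varepsilon_n$, and \eqref{eq:inner} follows.

\emph{The verification.}
Let $a\in C(F,t_F)$ and $b\in C(F',t_{F'})$.
Suppose first that $F$ and $F'$ lie in different classes of level $\aleph_0$.
Then they lie in different classes of every level in $\Lambda_1$.
By hypothesis (ii) and \eqref{eq:drift} we have $[a,b]_0\geq\delta-2\eta_1$, so \eqref{eq:orth} and \eqref{eq:tail} yield
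\begin{equation*}
[a,b]\geq\delta-2\eta_1-3\ell_1\eta_1-\varepsilon_1\geq\delta-6\varepsilon_1>0.
\end{equation*}

Suppose now that $F=(g_i)$ and $F'=(g_i')$ lie in the same class of level $\aleph_0$.
They have a common rank $n$, and we let $\kappa$ be the largest level in $\Lambda_n$ at which they lie in the same class.
Write $b=(t_{F'}g_j')^{\pm1}$, and let $b^*=(t_Fg_j)^{\pm1}$ be the corresponding element of $C(F,t_F)$.
By \eqref{eq:cell} and \eqref{eq:drift} we have $d_\lambda(b,b^*)\leq3\eta_n$ for all $\lambda\leq\kappa$ in $\Lambda_n\cup\{0\}$.
At the levels $\lambda>\kappa$ in $\Lambda_n$ the estimate \eqref{eq:orth} applies, and the remaining levels are covered by \eqref{eq:tail}.
Therefore
\begin{equation*}
\Big|[a,b]-\sum_{\lambda\leq\kappa}[a,b^*]_\lambda\Big|\leq3(\ell_n+1)\eta_n+2\varepsilon_n\leq8\varepsilon_n\leq\frac1{5n^4}.
\end{equation*}
On the other hand, \eqref{eq:pos} and \eqref{eq:inner} show that
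\begin{equation*}
\sum_{\lambda\leq\kappa}[a,b^*]_\lambda=\langle P_\kappa1_{aY},P_\kappa1_{b^*Y}\rangle\geq[a,b^*]^2\geq\frac1{4n^4}.
\end{equation*}
So $[a,b]>0$ in this case as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $c>0$, and we begin by reducing to an ergodic action.
Let $G$ act on $\{0,1\}^G$ by the shift, and let $U$ be the set of configurations with a $1$ at the identity.
Consider the invariant Radon probability measures $\nu$ with $\nu(U\cap gU)=0$ for all $g\notin R(Y)$.
They form a closed face of the compact convex set of all invariant Radon probability measures.
This face contains the joint distribution of $(1_{gY})_{g\in G}$, which gives $U$ the measure $\mu(Y)$.
The continuous affine function $\nu\mapsto\nu(U)$ attains its maximum on the face at an extreme point, and this measure is ergodic.
Replacing $Y$ by $U$ does not decrease the measure and does not enlarge the return set.
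So we may assume that the action is ergodic.

We treat (i) as the plain case and (ii) as the symmetric case.
Take $Y'$, $\delta$ and the partition from Lemma \ref{lem:kr}, with $\eta$ so small that $\mu(Y')>c$ in the plain case and $\mu(Y')^2>c$ in the symmetric case.
Put $Z_g=gY'$ and $Z_g=gY'\cap g^{-1}Y'$, respectively.
We claim that there is a cell $N$ of positive measure such that for every non-empty finite $\Phi\subset G$ some $s\in G$ satisfies
\begin{equation}\label{eq:avg}
\sum_{g\in s\Phi}\mu(Z_g\cap N)>c\,|\Phi|\,\mu(N).
\end{equation}
In the plain case any cell of positive measure will do.
Indeed, the element of least norm in the closed convex hull of the orbit of $\sum_{g\in\Phi}1_{gY'}$ is invariant, hence it is the constant $|\Phi|\mu(Y')$.
In the symmetric case fix an invariant mean $m$ on $G$.
By the mean ergodic theorem for $g\mapsto\pi(g^2)$, the mean of $g\mapsto\mu(Z_g)=\mu(g^2Y'\cap Y')$ is at least $\mu(Y')^2$.
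So there is a cell $N$ of positive measure for which the mean of $g\mapsto\mu(Z_g\cap N)$ is at least $\mu(Y')^2\mu(N)$.
Averaging the left side of \eqref{eq:avg} over $s$ with respect to $m$ proves the claim.

By \eqref{eq:avg} a set of points of $N$ of positive measure lies in at least $c|\Phi|$ of the sets $Z_g$, $g\in s\Phi$.
Hence there is a set $F_\Phi\subset s\Phi$ with
\begin{equation*}
|F_\Phi|\geq c|\Phi|\quad\textup{and}\quad\mu\Big(N\cap\bigcap_{g\in F_\Phi}Z_g\Big)>0.
\end{equation*}
We regard the sets $F_\Phi$ as tuples.
They satisfy hypothesis (i) of Proposition \ref{prop:glue} because $Y'\subset Y$, and hypothesis (ii) by Lemma \ref{lem:kr}.
Let $C$ be the union of the sets $C(F_\Phi,t_{F_\Phi})$ given by the proposition.
Then $C^{-1}C\subset R(Y)$, and $C$ contains at least $c|\Phi|$ elements of a left translate of every $\Phi$.
Thus $B=C^{-1}$ satisfies $d^*(B)\geq c$ and $BB^{-1}\subset R(Y)$.
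In the symmetric case we also have $B=B^{-1}$.
\end{proof}

For $G=\R$ the first of the following corollaries answers the question of Bergelson and Rodr\'iguez-Mart\'in in the affirmative.

\begin{cor}\label{cor:sum}
Let $(G,+)$ be any Abelian group, and let $A\subset G$ satisfy $m(A)>0$ for some invariant mean $m$ on $G$.
Then for every $c<m(A)^2$ there are a set $B=-B\subset G$ and an invariant mean $m'$ such that
\begin{equation*}
m'(B)\geq c\quad\textup{and}\quad B+B\subset A-A.
\end{equation*}
\end{cor}

\begin{proof}
Apply Theorem \ref{th:main}(ii) to the set $Y$ in \eqref{eq:corr}, which has measure $d^*(A)\geq m(A)$.
Then choose an invariant mean $m'$ with $m'(B)=d^*(B)$.
\end{proof}

\begin{cor}\label{cor:rec}
Let $G$ be any amenable group and let $S\subset G\setminus\{e\}$.
Then
\begin{equation*}
\sup\{\mu(Y):R(Y)\cap S=\emptyset\}=\sup\{d^*(B):BB^{-1}\cap S=\emptyset\},
\end{equation*}
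where the first supremum is taken over all actions of $G$.
In particular, a subset of $G$ is intersective if and only if it is a set of measurable recurrence.
\end{cor}

\begin{proof}
The right side is at most the left side by \eqref{eq:corr}, and the reverse inequality follows from Theorem \ref{th:main}(i).
A set which contains $e$ trivially has both properties.
\end{proof}

\begin{remarks*}
For a countable amenable group Fact \ref{f:int} gives more than Theorem \ref{th:main}, namely the endpoint values of $c$, and its proof gives density along a prescribed F{\o}lner sequence.
The content of our results lies in the uncountable case, where we know of no earlier proof of either corollary.
We do not know whether the endpoint values can always be attained there, and we do not claim that $m'=m$ is possible in Corollary \ref{cor:sum}.

Theorem \ref{th:main}(i) says that any two of the sets $g^{-1}Y$, $g\in B$, meet in positive measure.
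By Example \ref{ex:rot} this cannot be strengthened to all finite subfamilies.
We leave open whether it can be strengthened to triples.
\end{remarks*}

\begin{thebibliography}{BRu}

\bibitem[Be]{Be}
V. Bergelson, \emph{Sets of recurrence of $\Z^m$-actions and properties of sets of differences in $\Z^m$}, J. London Math. Soc. (2) \textbf{31} (1985), 295--304.

\bibitem[BM]{BM}
V. Bergelson and R. McCutcheon, \emph{Recurrence for semigroup actions and a non-commutative Schur theorem}, in: Topological dynamics and applications, Contemp. Math. \textbf{215}, Amer. Math. Soc., 1998, 205--222.

\bibitem[BR]{BR}
V. Bergelson and S. Rodr\'iguez-Mart\'in, \emph{Product sets in sets of returns and positivity of symmetric ergodic averages}, preprint (2026), arXiv:2608.02873.

\bibitem[BRu]{BRu}
V. Bergelson and I. Z. Ruzsa, \emph{Sumsets in difference sets}, Israel J. Math. \textbf{174} (2009), 1--18.

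\bibitem[Dy]{Dy}
H. A. Dye, \emph{On the ergodic mixing theorem}, Trans. Amer. Math. Soc. \textbf{118} (1965), 123--130.

\bibitem[Fo]{Fo}
E. F{\o}lner, \emph{Generalization of a theorem of Bogolio\`uboff to topological abelian groups}, Math. Scand. \textbf{2} (1954), 5--18.

\bibitem[Fu]{Fu}
H. Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.

\bibitem[Ma]{Ma}
D. Maharam, \emph{On homogeneous measure algebras}, Proc. Nat. Acad. Sci. U.S.A. \textbf{28} (1942), 108--111.

\bibitem[Ne]{Ne}
P. M. Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. (Basel) \textbf{27} (1976), 3--17.

\end{thebibliography}

\end{document}
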